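\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{{\mathbb{D}'}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{{}^{t}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}

\begin{document}

\begin{center}
{\LARGE\bf The structure of graph homomorphisms on\\[1mm] rectangular matrices over arbitrary division rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Call two matrices adjacent when their difference has rank one. We study adjacency preserving maps $\D^{m\times n}\to\K^{m'\times n'}$ for arbitrary division rings $\D,\K$ and arbitrary $m,n,m',n'\ge2$. If such a map is non-degenerate at a single point, then up to translation and transposition it is
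$X\mapsto P(I+X^\tau L)^{-1}X^\tau Q$, where $P$ and $Q$ have rank at least two. There is exactly one family of exceptions. It has domain $\F_2^{2\times2}$, and we determine it. This removes the dimension hypotheses and the condition $|\D|\ge4$ from a theorem of Huang and Zhao, and the EAS hypothesis from a theorem of de Seguins Pazzis and \v Semrl. We also show that the remaining maps are exactly those which send each bag of some tree decomposition of the domain into a clique.

\medskip
\noindent{\bf 2020 AMS Classification}: 15B33, 15A86, 51A10, 05C60
\end{abstract}

\section{Introduction}

In what follows $\D$ and $\K$ are division rings and $m,n,m',n'$ are integers not less than $2$. We write $\D^{m\times n}$ for the set of $m\times n$ matrices over $\D$, $\D^n$ for the left vector space of rows, and ${}^m\D$ for the right vector space of columns. The subspace spanned by $v_1,\dots,v_k$ is $[v_1,\dots,v_k]$. The symbols $I_r$, $E_{ij}$ and $\tr X$ stand for an identity matrix, a matrix unit and a transpose. Ring homomorphisms and anti-homomorphisms send $1$ to $1$, and $X^\tau$ is obtained by applying $\tau$ to each entry of $X$.

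Put $d(A,B)=\rank(A-B)$. The points $A,B\in\D^{m\times n}$ are {\em adjacent}, written $A\sim B$, when $d(A,B)=1$. This makes $\D^{m\times n}$ a connected graph with path distance $d$. A {\em graph homomorphism} $\varphi:\D^{m\times n}\to\K^{m'\times n'}$ is a map sending adjacent points to adjacent points. It cannot increase distances.

Hua \cite{Hua} determined the graph automorphisms of $\D^{m\times n}$. For homomorphisms one has to allow certain degenerate maps, and the following results are known. \v Semrl \cite{S} treated the case where $\D=\K$, $|\D|\ge4$, $m=n\ge3$, $\varphi(0)=0$ and some $\varphi(A_0)$ has rank $n$. The maps $X\mapsto(I+X^\tau L)^{-1}X^\tau$ appear in his theorem. W.-l.~Huang and \v Semrl \cite{HS} added the case $n=2$. De Seguins Pazzis and \v Semrl \cite{PS} treated all sizes when $\D=\K$ is an EAS division ring, that is, one whose endomorphisms are all surjective; for finite fields see also \cite{HHLS}. L.-P.~Huang and Zhao \cite{HZ1} allowed two division rings and all sizes. They assumed that $|\D|\ge4$, that $\varphi(0)=0$, that $\varphi$ is non-degenerate at every matrix of rank at most one, and that
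\begin{equation}\label{dim}
\dim\varphi(\mathcal M_1)=n,\qquad \dim\varphi(\mathcal N_1)=m.
\end{equation}
Here $\mathcal M_1$ and $\mathcal N_1$ consist of the matrices supported on the first row and on the first column, and $\dim$ is the dimension of the span. In \cite{HZ2} they extended the square case to two division rings and determined the additive homomorphisms, where maps $PX^\tau Q$ with $P,Q$ not of full rank occur.

Examples in \cite{S} show that the hypotheses on shape and rank cannot be dropped from the theorem there. They have been taken to rule out a simple description in general (see \cite[Section 1]{PS}). We show that one formula, combining those of \cite{S} and \cite{HZ2}, nevertheless covers the general case. We also characterize the degenerate homomorphisms.

A set of pairwise adjacent points is an {\em adjacent set}, and one that is maximal under inclusion is a {\em maximal set}. Every adjacent set lies in a maximal set.

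\begin{lemma}[{cf. \cite[Proposition 3.8, Corollary 3.10]{W}}]\label{max}
The maximal sets containing $A\in\D^{m\times n}$ are the sets $A+x\D^n$ with $0\ne x\in{}^m\D$ (type one) and the sets $A+{}^m\D\,y$ with $0\ne y\in\D^n$ (type two). Two adjacent points lie in exactly one maximal set of each type. In particular, two adjacent matrices of rank one have the same column space or the same row space.
\end{lemma}

Let $\mathbb B_A=\{X:d(X,A)\le1\}$. Following \cite{PS}, we say that $\varphi$ is {\em degenerate at $A$} if $\varphi(\mathbb B_A)\subseteq\mathcal M\cup\mathcal N$ for two maximal sets $\mathcal M,\mathcal N$ of different types which contain $\varphi(A)$. Otherwise $\varphi$ is {\em non-degenerate at $A$}.

Section 2 contains the results and some examples. Section 3 collects facts on maximal sets and linear fractional maps. Section 4 settles the case $m=n=2$, and Sections 5 and 6 complete the proofs. The plan of starting from $2\times2$ matrices and assembling the pieces is taken from \cite{PS}. Unlike \cite{HZ1,PS}, we do not use the fundamental theorem of affine geometry. Instead we conjugate by matrix inversion, a familiar device in this subject, and show that the resulting map acts entry by entry.

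\section{Main Results and Examples}

We first define the exceptional maps. For a matrix $X$ over $\F_2$, let $\widetilde X$ be the matrix over $\K$ with the same pattern of zeros and ones. For $X\in\F_2^{2\times2}$ of rank one, put $\varepsilon(X)=3$ if all four entries of $X$ are $1$, and $\varepsilon(X)=1$ otherwise. Given $L\in\K^{2\times2}$, define $\rho_L:\F_2^{2\times2}\to\K^{2\times2}$ by
\[
\rho_L(0)=0,\qquad
\rho_L(xy)=\widetilde x\,\bigl(\varepsilon(xy)+\widetilde yL\widetilde x\bigr)^{-1}\widetilde y,\qquad
\rho_L(C^{-1})=(\widetilde C+L)^{-1},
\]
where $x$ is a nonzero column, $y$ is a nonzero row and $C\in GL_2(\F_2)$. We call $L$ {\em admissible} if all these inverses exist.

\begin{theorem}\label{main}
Let $\varphi:\D^{m\times n}\to\K^{m'\times n'}$ be a graph homomorphism with $\varphi(0)=0$ which is non-degenerate at some point. Then $\varphi$ is non-degenerate at every point, and one of the following holds with $\rank P\ge2$ and $\rank Q\ge2$.
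\begin{itemize}
\item[\rm(i)] There are a ring homomorphism $\tau:\D\to\K$ and matrices $P\in\K^{m'\times m}$, $L\in\K^{n\times m}$, $Q\in\K^{n\times n'}$ such that, for every $X$, the matrix $I_m+X^\tau L$ is invertible and
\begin{equation}\label{form}
\varphi(X)=P(I_m+X^\tau L)^{-1}X^\tau Q.
\end{equation}
\item[\rm(ii)] There are a ring anti-homomorphism $\sigma:\D\to\K$ and matrices $P\in\K^{m'\times n}$, $L\in\K^{m\times n}$, $Q\in\K^{m\times n'}$ such that, for every $X$, the matrix $I_m+L\,\tr X^\sigma$ is invertible and
\[
\varphi(X)=P\,\tr X^\sigma(I_m+L\,\tr X^\sigma)^{-1}Q.
\]
\item[\rm(iii)] $\D=\F_2$, $m=n=2$ and $\chr\K\ne2$. There are $P\in\K^{m'\times2}$, $Q\in\K^{2\times n'}$ and an admissible $L$ such that $\varphi$ is one of the maps
\[
X\mapsto P\rho_L(X)Q,\qquad X\mapsto P\rho_L(\tr X)Q.
\]
\end{itemize}
\end{theorem}

The next statement says which parameters occur. Case (ii) reduces to case (i) by transposition, as explained in Section 3.

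\begin{proposition}\label{converse}
{\rm(a)} Let $\tau,P,L,Q$ be as in {\rm(i)}, with $P,Q$ of rank at least two and all $I_m+X^\tau L$ invertible. Then \eqref{form} is a graph homomorphism if and only if
\begin{equation}\label{adm}
P(I_m+X^\tau L)^{-1}x^\tau\ne0\quad\text{and}\quad y^\tau(I_n+LX^\tau)^{-1}Q\ne0
\end{equation}
for all $X\in\D^{m\times n}$ and all nonzero $x\in{}^m\D$, $y\in\D^n$. In that case it is non-degenerate at every point, and it determines $(\tau,P,L,Q)$ up to replacement by $(c^{-1}\tau c,\,Pc,\,c^{-1}Lc,\,c^{-1}Q)$ with $0\ne c\in\K$.

{\rm(b)} Every map in {\rm(iii)} with $P,Q$ of rank two is a graph homomorphism which is non-degenerate at every point.
\end{proposition}

A homomorphism whose image is an adjacent set is called a {\em colouring}. We call a homomorphism $\varphi$ a {\em tree colouring} if there are a tree $T$ and nonempty subtrees $T_A$, $A\in\D^{m\times n}$, such that
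\begin{equation}\label{tree}
A\sim B\ \Longrightarrow\ T_A\cap T_B\ne\emptyset\ \Longrightarrow\ d(\varphi(A),\varphi(B))\le1 .
\end{equation}
In other words, the bags $\{A:t\in T_A\}$, indexed by the vertices $t$ of $T$, form a tree decomposition of $\D^{m\times n}$, and $\varphi$ maps each bag into an adjacent set. A {\em quadrangle} is a cycle $A_1\sim A_2\sim A_3\sim A_4\sim A_1$ with $d(A_1,A_3)=d(A_2,A_4)=2$.

\begin{theorem}\label{deg}
For a graph homomorphism $\varphi:\D^{m\times n}\to\K^{m'\times n'}$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\varphi$ is degenerate at some point;
\item[\rm(b)] $\varphi$ is degenerate at every point;
\item[\rm(c)] $\varphi$ is a tree colouring;
\item[\rm(d)] $\varphi$ maps no quadrangle onto a quadrangle.
\end{itemize}
\end{theorem}

Consequently the hypothesis of Theorem \ref{main} can be certified by four values of $\varphi$.

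\begin{corollary}\label{four}
Let $\varphi:\D^{m\times n}\to\K^{m'\times n'}$ be a graph homomorphism with $\varphi(0)=0$. If $\varphi(E_{11}+E_{22})$ and $\varphi(E_{11})-\varphi(E_{22})$ have rank two, then $\varphi$ has one of the forms in Theorem \ref{main}.
\end{corollary}

\begin{remark}
For the map \eqref{form}, formula \eqref{rankone} below gives $\dim\varphi(\mathcal M_1)=\rank Q$ and $\dim\varphi(\mathcal N_1)=\rank P$. So \eqref{dim} says that $\rank P=m$ and $\rank Q=n$. Then $P$ and $Q$ can be completed to invertible matrices, and we obtain \cite[Theorem 2.1]{HZ1}. The same ranks are forced if $m=n=\rank\varphi(A_0)$, as in \cite{S,HS,HZ2}. If $\tau$ is surjective, then the invertibility of all $I_m+X^\tau L$ gives $L=0$, and \eqref{adm} again forces these ranks. This yields the standard maps of \cite{PS}. Case (ii) is analogous.
\end{remark}

\begin{example}
Let $\D$ be a field. Let $P,L,Q$ be matrices of sizes $2\times m$, $n\times m$, $n\times2$ whose entries are independent indeterminates, and let $\K$ be the field they generate over $\D$. Each $\det(I_m+XL)$ is a polynomial with constant term $1$, so $\varphi(X)=P(I_m+XL)^{-1}XQ$ is defined on $\D^{m\times n}$. By \eqref{diff} below, and since $P,Q$ are generic,
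\[
d(\varphi(X),\varphi(Y))=\min\{2,d(X,Y)\}.
\]
Thus $\varphi$ embeds $\D^{m\times n}$ in $\K^{2\times2}$ as an induced subgraph. It is non-degenerate, and \eqref{dim} fails if $\max\{m,n\}\ge3$. By Proposition \ref{converse}, it cannot be written with $L=0$. For $\D=\mathbb C$ the field $\K$ embeds in $\mathbb C$, so such maps exist from $\mathbb C^{m\times n}$ to $\mathbb C^{2\times2}$.
\end{example}

\begin{example}
The matrix $L=0$ is admissible over $\mathbb Q$. Hence $\rho_0:\F_2^{2\times2}\to\mathbb Q^{2\times2}$ is a non-degenerate graph homomorphism, although there is no ring homomorphism $\F_2\to\mathbb Q$. The geometric reason is classical. The $12$ points off a line of $PG(3,2)$ and the $16$ lines skew to it form Reye's configuration, which can be realized in real projective space \cite[\S22]{HC}. We do not use this fact.
\end{example}

\begin{example}
Colourings are the tree colourings for which $T$ can be taken to be one vertex. \v Semrl's degenerate map $\D^{m\times4}\to\D^{4\times4}$, reproduced in \cite[Example 1.1]{PS}, is not a colouring. It is a tree colouring over a path, whose $r$-th bag consists of the matrices of rank $r-1$ or $r$ $(1\le r\le4)$. That map involves arbitrary injections into $\D$, so one cannot expect an algebraic formula in Theorem \ref{deg}.
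\end{example}

\section{Maximal Sets and Linear Fractional Maps}

The first lemma is well known (cf. \cite[Section 3.1]{PS}).

\begin{lemma}\label{down}
Let $B=RZS$, where $R\in\D^{m\times r}$ and $S\in\D^{r\times n}$ have rank $r\ge1$ and $Z\in GL_r(\D)$. A rank one matrix $E$ satisfies $\rank(B-E)=r-1$ if and only if $E=RuvS$ with $u\in{}^r\D$, $v\in\D^r$ and $vZ^{-1}u=1$. Such an $E$ is determined by its column space and its row space.
\end{lemma}

\begin{proof}
If $\rank(B-E)=r-1$, then the column space of $B$ is the direct sum of those of $E$ and $B-E$, and likewise for row spaces. Hence $E=RuvS$ for some $u,v$. For any $E$ of this form, $\rank(B-E)=\rank(I_r-Z^{-1}uv)$. This is $r-1$ if $vZ^{-1}u=1$, and $r$ otherwise. A matrix with the same column and row spaces as $E$ is $RucvS$ for a scalar $c$, and the condition then forces $c=1$.
\end{proof}

For finite fields, the next two properties are used by Gavrilyuk and Koolen to show that bilinear forms graphs are triangulable \cite[Lemma 2.4 and Section 3.4]{GK}.

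\begin{lemma}\label{triang}
Let $A\in\D^{m\times n}$ have rank $r\ge1$.
\begin{itemize}
\item[\rm(a)] The neighbours of $A$ of rank $r-1$ form a nonempty connected graph.
\item[\rm(b)] If $B\sim A$ has rank $r$, then $A$ and $B$ have a common neighbour of rank $r-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $A=RS$ as in Lemma \ref{down}. The neighbours in question are the matrices $A-RuvS$ with $vu=1$. Given two such pairs $(u,v)$ and $(u',v')$, choose a row $w$ with $wu\ne0$ and $wu'\ne0$. Consecutive terms of the sequence $uv$, $u(wu)^{-1}w$, $u'(wu')^{-1}w$, $u'v'$ are equal or adjacent.

(b) Write $B=A+xy$. Since $\rank B\ne r+1$, either $x$ lies in the column space of $A$ or $y$ lies in its row space. By symmetry assume $x=Az$, and choose a row $w$ with $wx=1$. The right kernel of $C=A-xwA$ contains that of $A$ and also $z$, so $\rank C=r-1$. All of $A,B,C$ lie in $A+x\D^n$.
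\end{proof}

Transposition is a graph isomorphism from $\K^{m'\times n'}$ onto the $n'\times m'$ matrices over the opposite ring of $\K$. It reverses products and exchanges the two types of maximal sets. Let $\tr\varphi$ denote $\varphi$ followed by this isomorphism. Then $\varphi$ has the form (ii) of Theorem \ref{main} exactly when $\tr\varphi$ has the form (i). The two forms in (iii) are exchanged in the same way.

We call $\varphi$ {\em direct at $A$} if there are non-constant maps $f$ and $g$, defined on the one-dimensional subspaces of ${}^m\D$ and $\D^n$ respectively, such that for all nonzero $x,y$
\[
\varphi(A+xy)-\varphi(A)\ \text{ has column space $f[x]$ and row space $g[y]$.}
\]
Arguments like the following one appear in \cite[Section 3.3]{PS} and \cite[Section 3]{HZ1}.

\begin{lemma}\label{direct}
A graph homomorphism $\varphi$ is non-degenerate at $A$ if and only if $\varphi$ or $\tr\varphi$ is direct at $A$.
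\end{lemma}

\begin{proof}
We may assume $A=0$ and $\varphi(0)=0$. If $\varphi$ is direct, then for any one-dimensional spaces $\xi,\eta$ there are $x,y$ with $f[x]\ne\xi$ and $g[y]\ne\eta$. So $\varphi$ is non-degenerate at $0$. The same applies to $\tr\varphi$.

Conversely, let $\varphi$ be non-degenerate at $0$. Let $\mathcal M$ and $\mathcal N$ range over the maximal sets through $0$ of types one and two, and choose maximal sets $\mathcal M'\supseteq\varphi(\mathcal M)$ and $\mathcal N'\supseteq\varphi(\mathcal N)$. Any $\mathcal M'$ and $\mathcal N'$ share two points, so they are equal or of different types.

The sets $\mathcal M'$ cover $\varphi(\mathbb B_0)$. By non-degeneracy, two of them are distinct and of the same type. Passing to $\tr\varphi$ if necessary, assume this is type one. A set $\mathcal N'$ of type one would equal both, so every $\mathcal N'$ has type two. The sets $\mathcal N'$ also cover $\varphi(\mathbb B_0)$, so two of them are distinct. By the same reasoning, every $\mathcal M'$ has type one. Hence $\varphi$ is direct at $0$.
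\end{proof}

Recall that $I+RS$ is invertible if and only if $I+SR$ is, and that then
\begin{equation}\label{push}
(I+RS)^{-1}R=R(I+SR)^{-1}.
\end{equation}
Fix a ring homomorphism $\tau$ and matrices $P,L,Q$ of the sizes in Theorem \ref{main}(i). Let $\Omega$ be the set of $X\in\D^{m\times n}$ for which $I_m+X^\tau L$ is invertible, and put $\Phi(X)=P(I_m+X^\tau L)^{-1}X^\tau Q$ for $X\in\Omega$. By \eqref{push}, $xy\in\Omega$ if and only if $1+y^\tau Lx^\tau\ne0$, and then
\begin{equation}\label{rankone}
\Phi(xy)=Px^\tau(1+y^\tau Lx^\tau)^{-1}y^\tau Q.
\end{equation}

\begin{lemma}\label{centre}
For $A\in\Omega$ put
\[
P_A=P(I_m+A^\tau L)^{-1},\quad L_A=L(I_m+A^\tau L)^{-1},\quad Q_A=(I_n+LA^\tau)^{-1}Q.
\]
Then $A+Z\in\Omega$ if and only if $I_m+Z^\tau L_A$ is invertible, and in that case
\[
\Phi(A+Z)-\Phi(A)=P_A(I_m+Z^\tau L_A)^{-1}Z^\tau Q_A.
\]
\end{lemma}

\begin{proof}
By \eqref{push}, $\Phi(A)=PA^\tau(I_n+LA^\tau)^{-1}Q$. Hence, for $X\in\Omega$,
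\begin{equation}\label{diff}
\Phi(X)-\Phi(A)=P(I_m+X^\tau L)^{-1}(X-A)^\tau(I_n+LA^\tau)^{-1}Q.
\end{equation}
Now use $I_m+(A+Z)^\tau L=(I_m+Z^\tau L_A)(I_m+A^\tau L)$.
\end{proof}

Note that $\rank P_A=\rank P$ and $\rank Q_A=\rank Q$. Suppose these ranks are at least two. By Lemma \ref{centre} and \eqref{rankone}, a graph homomorphism which agrees with $\Phi$ on a ball $\mathbb B_A\subseteq\Omega$ is direct at $A$, with
\begin{equation}\label{fg}
f[x]=[P_Ax^\tau],\qquad g[y]=[y^\tau Q_A].
\end{equation}

\section{Homomorphisms on $2\times2$ Matrices and Related Lemmas}

For $C\in GL_2(\D)$, $x\in{}^2\D$ and $y\in\D^2$ with $yCx\ne0$, put
\[
E(C;x,y)=x(yCx)^{-1}y.
\]
By Lemma \ref{down}, $E(C;x,y)\sim C^{-1}$. We shall often use two simple facts. A two-dimensional space has at least three one-dimensional subspaces. For fixed $C$, the relation $yCx=0$ is a bijection between the spaces $[x]$ and the spaces $[y]$.

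\begin{lemma}\label{ranktwo}
Let $\varphi:\D^{2\times2}\to\K^{m'\times n'}$ be a graph homomorphism with $\varphi(0)=0$ which is direct at $0$. Then $f$ and $g$ are injective. For each $B\in GL_2(\D)$, the matrix $\varphi(B)$ has rank two, its column space contains every $f[x]$, its row space contains every $g[y]$, and $\varphi$ is non-degenerate at $B$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Suppose that $\varphi(C^{-1})$ has rank one, with column space $\xi$ and row space $\eta$. If $yCx\ne0$, then $\varphi(E(C;x,y))\sim\varphi(C^{-1})$, so $f[x]=\xi$ or $g[y]=\eta$. Thus $yCx=0$ whenever $f[x]\ne\xi$ and $g[y]\ne\eta$. Since $f$ and $g$ are not constant, there is exactly one $[x_0]$ with $f[x_0]\ne\xi$ and exactly one $[y_0]$ with $g[y_0]\ne\eta$. Moreover $y_0Cx_0=0$.

In particular $f$ is not injective. Also $\{[x_0]\}$ and $\{[y_0]\}$ are the only one-element fibres of $f$ and $g$, so they do not depend on $C$.

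{\bf Step 2.} We claim that some $\varphi(C_0^{-1})$ has rank two. Suppose not. Two adjacent invertible matrices cannot both be mapped to $0$, so Step 1 applies to some $C$. After replacing $\varphi$ by $X\mapsto\varphi(RXS)$ with suitable invertible $R,S$, we may take $x_0=\tr(1,0)$ and $y_0=(1,0)$. Both $C=I_2$ and $C=I_2+E_{12}$ satisfy $y_0Cx_0\ne0$, so for them $\varphi(C^{-1})$ cannot have rank one. Hence $\varphi(I_2)=\varphi(I_2-E_{12})=0$, a contradiction.

{\bf Step 3.} Let $[x]\ne[x']$, and choose $y$ with $yC_0x\ne0$ and $yC_0x'\ne0$. The matrices $E(C_0;x,y)$ and $E(C_0;x',y)$ are adjacent. Their images are therefore distinct rank one neighbours of $\varphi(C_0^{-1})$ with the same row space. Lemma \ref{down} gives $f[x]\ne f[x']$. So $f$ is injective, and by symmetry so is $g$.

By Step 1, no invertible matrix has an image of rank one. No invertible $B$ has image $0$ either, since its invertible neighbour $B(I_2+E_{12})$ would then have an image of rank one. So $\rank\varphi(B)=2$. Put $C=B^{-1}$. Applying Lemma \ref{down} to the neighbours $\varphi(E(C;x,y))$ of $\varphi(B)$ gives the assertions on the column and row spaces.

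Finally, choose distinct $[x_1],[x_2],[x_3]$ and nonzero rows $y_i$ with $y_iCx_{i+1}=0$, indices being taken modulo $3$. The images of the three neighbours $E(C;x_i,y_i)$ of $B$ have distinct column spaces and distinct row spaces. They are pairwise at distance two, so two adjacent sets cannot cover them. Thus $\varphi$ is non-degenerate at $B$.
\end{proof}

Now let $m,n$ be arbitrary and let $\varphi$ be direct at $A$. A two-dimensional subspace $U\subseteq{}^m\D$ [resp. $W\subseteq\D^n$] is a {\em good plane} at $A$ if $f$ [resp. $g$] is not constant on its one-dimensional subspaces. Every vector lies in a good plane. Let the columns of $R$ and the rows of $S$ be bases of good planes $U$ and $W$. Then the {\em block map}
\begin{equation}\label{block}
\theta(Z)=\varphi(A+RZS)-\varphi(A),\qquad Z\in\D^{2\times2},
\end{equation}
satisfies the hypotheses of Lemma \ref{ranktwo}. We write $UW=\{RZS:Z\in\D^{2\times2}\}$.

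\begin{corollary}\label{spread}
If a graph homomorphism $\varphi:\D^{m\times n}\to\K^{m'\times n'}$ is non-degenerate at one point, then it is non-degenerate at every point and maps some quadrangle onto a quadrangle.
\end{corollary}

\begin{proof}
First let $m=n=2$. By Lemmas \ref{direct} and \ref{ranktwo}, the set of points of non-degeneracy is stable under adding invertible matrices. These generate the additive group $\D^{2\times2}$, because every rank one matrix is equivalent to $E_{12}=(I_2+E_{12})-I_2$. So $\varphi$ is non-degenerate everywhere.

In general, let $\varphi$ be non-degenerate at $A$. We may assume that it is direct at $A$. Any neighbour of $A$ lies in $A+UW$ for some good planes $U,W$. The block map is non-degenerate everywhere, so $\varphi$ is non-degenerate at that neighbour. Connectedness gives the first assertion. By Lemma \ref{ranktwo}, a block map sends $0,E_{11},I_2,E_{22}$ onto a quadrangle.
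\end{proof}

The exceptional maps can arise only when the following condition fails:
\begin{equation}\label{star}
|\D|\ge3\quad\text{or}\quad\chr\K=2 .
\end{equation}

\begin{proposition}\label{two}
Let $\varphi$ be as in Lemma \ref{ranktwo}. If \eqref{star} holds, then $\varphi$ has the form {\rm(i)} of Theorem \ref{main}. Otherwise $\varphi(X)=P\rho_L(X)Q$ with $L$ admissible. In both cases $P$ and $Q$ have rank two.
\end{proposition}

\begin{proof}
By Lemma \ref{ranktwo}, the column spaces of all $\varphi(X)$ lie in one plane, and so do the row spaces. Hence $\varphi=P\varphi_1Q$, where $P,Q$ have rank two and $\varphi_1$ is a graph homomorphism into $\K^{2\times2}$. We replace $\varphi$ by $\varphi_1$. By a suitable choice of the columns of $P$ and the rows of $Q$, we may assume that $f$ and $g$ send the subspaces with coordinates $(1,0)$, $(0,1)$, $(1,1)$ to the subspaces with the same coordinates. Define
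\[
\psi(C)=\varphi(C^{-1})^{-1},\qquad C\in GL_2(\D).
\]
Let $x,y$ be nonzero, and let $u$ span $f[x]$ and $v$ span $g[y]$. Lemma \ref{down} shows that if $yCx\ne0$, then $v\psi(C)u\ne0$ and
\begin{equation}\label{key}
\varphi\bigl(x(yCx)^{-1}y\bigr)=u\bigl(v\psi(C)u\bigr)^{-1}v.
\end{equation}

{\bf Step 1.} We prove that, for $C,C'\in GL_2(\D)$,
\begin{equation}\label{dep}
yCx=yC'x\ \Longrightarrow\ v\psi(C)u=v\psi(C')u .
\end{equation}
If $yCx\ne0$, this follows from \eqref{key}.

Suppose next that $yC=yC'$. By the case just proved, $v(\psi(C)-\psi(C'))$ annihilates $f[x']$ whenever $yCx'\ne0$. There are at least two such $[x']$, and $f$ is injective. Hence $v\psi(C)=v\psi(C')$. Symmetrically, $Cx=C'x$ implies $\psi(C)u=\psi(C')u$.

Now let $yCx=yC'x=0$. There is an invertible $C''$ with $yC''=yC$ and $C''x=C'x$. Indeed, in coordinates in which $y=(1,0)$ and $x=\tr(1,0)$, both $C$ and $C'$ have $(1,1)$-entry zero and nonzero off-diagonal entries, and we let $C''$ consist of the first row of $C$ and the second row of $C'$. Then $v\psi(C)u=v\psi(C'')u=v\psi(C')u$, which proves \eqref{dep}.

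{\bf Step 2.} Taking unit vectors for $x$ and $y$ in \eqref{dep}, we see that the $(i,j)$-entry of $\psi(C)$ depends only on the entry $c_{ij}$ of $C$. So
\[
\psi(C)=L+\bigl(k_{ij}(c_{ij})\bigr)
\]
for some $L\in\K^{2\times2}$ and maps $k_{ij}:\D\to\K$ with $k_{ij}(0)=0$.

Every nonzero row $(a,b)$ is the $i$-th row of an invertible matrix. By \eqref{dep} with $x=\tr(1,1)$, the sum $k_{i1}(a)+k_{i2}(b)$ depends only on $a+b$, for $(a,b)\ne(0,0)$. Comparing $(a,0)$ with $(0,a)$ gives $k_{i1}=k_{i2}$. Symmetrically $k_{1j}=k_{2j}$. Thus all $k_{ij}$ equal one map $k$, and
\begin{equation}\label{add}
k(a)+k(b)=k(a+b)\quad\text{whenever }a+b\ne0.
\end{equation}
Since $\psi(I_2)\ne\psi(I_2+E_{12})$, the element $s=k(1)$ is nonzero. Replacing $\varphi(X)$ by $\varphi(X)s$ and $Q$ by $s^{-1}Q$ preserves our normalization and replaces $\psi$ by $s^{-1}\psi$. So we may assume $k(1)=1$.

Let $a\ne0$. As $f$ is injective, $f[\tr(1,a)]=[\tr(1,a')]$ for some $a'\in\K$. Apply \eqref{dep} with $x=\tr(1,a)$ and $y=(1,0)$ to matrices with first rows $(0,b)$ and $(ba,0)$, where $b\ne0$. This gives $k(b)a'=k(ba)$. Taking $b=1$ yields $a'=k(a)$, so $k$ is multiplicative. The same argument with columns gives $g[(1,a)]=[(1,k(a))]$.

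{\bf Step 3.} We distinguish two cases.

{\em Case 1: \eqref{star} holds.} If $|\D|\ge3$ and $a\ne0$, choose $b\notin\{0,-a\}$. By \eqref{add},
\[
k(b)=k(b+a)+k(-a)=k(b)+k(a)+k(-a),
\]
so $k(a)+k(-a)=0$. This is also true if $\D=\F_2$ and $\chr\K=2$. Hence $\tau=k$ is a ring homomorphism, and
\[
\psi(C)=C^\tau+L,\qquad f[x]=[x^\tau],\qquad g[y]=[y^\tau].
\]
For invertible $X$, the matrix $I_2+X^\tau L=X^\tau\psi(X^{-1})$ is invertible and $\varphi(X)=(I_2+X^\tau L)^{-1}X^\tau$. For $X=xy\ne0$, choose an invertible $C$ with $yCx=1$. Then \eqref{key} gives $\varphi(X)=x^\tau(1+y^\tau Lx^\tau)^{-1}y^\tau$. By \eqref{rankone}, this is the required formula.

{\em Case 2: \eqref{star} fails.} Then $\D=\F_2$ and $\psi(C)=\widetilde C+L$, and we may take $u=\widetilde x$, $v=\widetilde y$. Computed over the integers, $\widetilde y\widetilde C\widetilde x$ counts the ones in a submatrix of $C$, and it is odd if $yCx=1$. An invertible $C$ has two or three ones. Therefore
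\begin{equation}\label{eps}
\widetilde y\widetilde C\widetilde x=\varepsilon(xy)\quad\text{whenever }yCx=1.
\end{equation}
Now \eqref{key} shows that $L$ is admissible and $\varphi=\rho_L$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Proposition \ref{converse}}

Until the proof of Theorem \ref{main}, let $\varphi:\D^{m\times n}\to\K^{m'\times n'}$ be a graph homomorphism with $\varphi(0)=0$ which is direct at $0$. Each statement below about columns has a counterpart for rows, with the same proof.

\begin{lemma}\label{glue}
{\rm(a)} For each value $\xi$ of $f$, the set $F_\xi=\{x\ne0:f[x]=\xi\}\cup\{0\}$ is a proper subspace of ${}^m\D$.

{\rm(b)} A map $h$ from ${}^m\D$ to an abelian group which is additive on every good plane is additive.
\end{lemma}

\begin{proof}
By Lemma \ref{ranktwo}, $f$ is injective on the one-dimensional subspaces of a good plane. It is constant on those of any other plane. This gives (a).

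For (b), let $x_1,x_2$ lie in no common good plane. Then they lie in one $F_\xi$. Choose $z\notin F_\xi$. A vector in $F_\xi$ and a vector outside it always lie in a common good plane, so
\[
h(x_1+x_2)+h(z)=h(x_1+x_2+z)=h(x_1)+h(x_2+z)=h(x_1)+h(x_2)+h(z).\qedhere
\]
\end{proof}

Let $U\subseteq{}^m\D$ and $W\subseteq\D^n$ be nonzero subspaces. A {\em chart} on $(U,W)$ consists of a ring homomorphism $\tau:\D\to\K$, additive maps $p:U\to{}^{m'}\K$ and $q:W\to\K^{n'}$, and a biadditive map $\beta:W\times U\to\K$, such that
\begin{equation}\label{homog}
p(xa)=p(x)a^\tau,\qquad q(ay)=a^\tau q(y),\qquad\beta(ay,xb)=a^\tau\beta(y,x)b^\tau,
\end{equation}
and such that, for all nonzero $x\in U$ and $y\in W$, we have $1+\beta(y,x)\ne0$ and
\begin{equation}\label{chart}
\varphi(xy)=p(x)\bigl(1+\beta(y,x)\bigr)^{-1}q(y).
\end{equation}
For $0\ne c\in\K$, the {\em rescaling} $(c^{-1}\tau c,\,pc,\,c^{-1}\beta c,\,c^{-1}q)$ of a chart $(\tau,p,\beta,q)$ is again a chart.

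A chart on $({}^m\D,\D^n)$ is given by matrices: $p(x)=Px^\tau$, $\beta(y,x)=y^\tau Lx^\tau$ and $q(y)=y^\tau Q$. We then denote it by $(\tau,P,L,Q)$. Rescaling is the substitution in Proposition \ref{converse}(a), and it changes neither $\Omega$ nor $\Phi$.

\begin{lemma}\label{unique}
Suppose that $f$ is not constant on the subspace $U$.
\begin{itemize}
\item[\rm(a)] If $p,p'$ are additive maps on $U$ with $[p(x)]=[p'(x)]=f[x]$ for all $x\ne0$, then $p'=pc$ for a constant $c\ne0$.
\item[\rm(b)] Any two charts on $(U,W)$ are rescalings of each other. In particular, they are equal if they have the same $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $p'(x)=p(x)c(x)$ for $x\ne0$. If $f[x]\ne f[z]$, additivity gives $c(x)=c(x+z)=c(z)$. If $f[x]=f[z]$, compare both with a vector on which $f$ takes another value.

(b) By (a), we may rescale so that $p'=p$. Then $\tau'=\tau$ by \eqref{homog}. Fix $0\ne y\in W$ and write $q'(y)=cq(y)$. By \eqref{chart}, $1+\beta'(y,x)=c(1+\beta(y,x))$ for all nonzero $x\in U$. So the additive map $\beta'(y,\cdot)-c\beta(y,\cdot)$ takes the value $c-1$ on all of $U\setminus\{0\}$. Evaluating it at two independent vectors and at their sum gives $c=1$. Hence $q'=q$ and $\beta'=\beta$.
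\end{proof}

\begin{proposition}\label{local}
If \eqref{star} holds, then there is a chart on $({}^m\D,\D^n)$.
\end{proposition}

\begin{proof}
By Proposition \ref{two} and \eqref{rankone}, there is a chart on every pair of good planes. Fix one such pair $(U_0,W_0)$ and a chart $(\tau,p_0,\beta_0,q_0)$ on it.

By the row version of Lemma \ref{unique}, for each good plane $U$ there is exactly one chart on $(U,W_0)$ whose last component is $q_0$. Its ring homomorphism is $\tau$, since $q_0$ determines it. Call its column map $p_U$. If $0\ne x\in U\cap U'$, the same lemma applied on $([x],W_0)$ gives $p_U(x)=p_{U'}(x)$. So the maps $p_U$ are restrictions of one map $p$ on ${}^m\D$. It is additive by Lemma \ref{glue}.

Next, by Lemma \ref{unique}, each pair $(U,W)$ of good planes carries exactly one chart with column map $p|_U$. Its ring homomorphism is again $\tau$. For fixed $U$, the row maps of these charts combine, as above, to an additive map $q_U$ on $\D^n$. It satisfies $[q_U(y)]=g[y]$ for $y\ne0$, and $q_U|_{W_0}=q_0$. By the row version of Lemma \ref{unique}(a), $q=q_U$ does not depend on $U$.

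With these $p$ and $q$, equation \eqref{chart} defines $\beta(y,x)$ for all nonzero $x,y$. Put $\beta(y,x)=0$ if $x=0$ or $y=0$. On each pair of good planes, $(\tau,p,\beta,q)$ restricts to the chart chosen above. Hence \eqref{homog} holds, and $\beta$ is biadditive by Lemma \ref{glue}.
\end{proof}

\begin{proposition}\label{except}
If \eqref{star} fails, then $m=n=2$.
\end{proposition}

\begin{proof}
We have $\D=\F_2$ and $\chr\K\ne2$. By symmetry it suffices to exclude $n\ge3$.

Fix a good plane $U$, and let $W$ be any good plane of $\F_2^n$. By Proposition \ref{two}, the block map is $P\rho_LQ$. For the nonzero vectors $x$ of $U$, with coordinates $(1,0),(0,1),(1,1)$, let $\widehat x$ be the column over $\K$ with entries $(1,0),(0,1),(-1,-1)$, respectively. Define the rows $\widehat y$ in the same way. Then
\[
\varphi(xy)=p(x)h(y,x)^{-1}q(y),
\]
where $p(x)=P\widehat x$, $q(y)=\widehat yQ$, $h(y,x)=h_0(y,x)+\widehat yL\widehat x$ and
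\[
h_0=\begin{pmatrix}1&1&-1\\1&1&-1\\-1&-1&3\end{pmatrix}.
\]
Summing over nonzero vectors, we get
\begin{equation}\label{sums}
\sum_{x}p(x)=0,\qquad\sum_{y}q(y)=0,\qquad\sum_{x}h(y,x)=1 .
\end{equation}
The first relation and the conditions $[p(x)]=f[x]$ determine $p$ up to a common right factor. The substitution $(p,h,q)\mapsto(pc,c^{-1}hc,c^{-1}q)$ preserves the formula for $\varphi(xy)$ and \eqref{sums}. So we may use the same $p$ for all $W$.

If $0\ne y\in W\cap W'$ and $q'(y)=cq(y)$, then $h'(y,x)=ch(y,x)$ for all $x$, and \eqref{sums} gives $c=1$. Thus $q$ is well defined on $\F_2^n\setminus\{0\}$. It satisfies $[q(y)]=g[y]$, and its sum over each good plane is zero.

Let $V$ be a three-dimensional subspace containing a good plane. At most one plane of $V$ is not good. Indeed, two such planes meet nontrivially and span $V$, so $g$ would be constant on $V$ by Lemma \ref{glue}(a). Choose a plane $W_1\subset V$ such that all other planes of $V$ are good. For $z\in V\setminus W_1$, adding the relations for the three planes of $V$ through $z$ gives
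\[
2q(z)+\sum_{0\ne y\in V}q(y)=0 .
\]
Since $\chr\K\ne2$, the map $q$ is constant on $V\setminus W_1$. But two distinct vectors of $V\setminus W_1$ span a good plane, so $g$ takes different values on them. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Corollary \ref{spread}, $\varphi$ is non-degenerate at every point. By Lemma \ref{direct}, after passing to $\tr\varphi$ if necessary, $\varphi$ is direct at $0$. If \eqref{star} fails, Propositions \ref{except} and \ref{two} give (iii).

Assume \eqref{star}. Let $(\tau,P,L,Q)$ be a chart given by Proposition \ref{local}. Since $f$ and $g$ are not constant, $P$ and $Q$ have rank at least two. Define $\Omega$ and $\Phi$ as in Section 3. Call a point $A$ {\em regular} if $\mathbb B_A\subseteq\Omega$ and $\varphi=\Phi$ on $\mathbb B_A$. By \eqref{rankone}, $0$ is regular. Since the graph is connected, (i) will follow once we show that every neighbour $B=A+x_0y_0$ of a regular point $A$ is regular.

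By a chart {\em at} $A$ we mean a chart for $Z\mapsto\varphi(A+Z)-\varphi(A)$. As $A$ is regular, $\varphi$ is direct at $A$ with the maps \eqref{fg}, and $(\tau,P_A,L_A,Q_A)$ is a chart at $A$.

{\bf Step 1.} {\em If $U,W$ are good planes at $A$, then $A+UW\subseteq\Omega$ and $\varphi=\Phi$ on $A+UW$.}

By Proposition \ref{two}, the block map $\theta$ in \eqref{block} has the form (i), and its parameters are a chart for $\theta$. Another chart for $\theta$ is $(\tau,\,P_AR^\tau,\,S^\tau L_AR^\tau,\,S^\tau Q_A)$. By Lemma \ref{unique}(b), the two differ by a rescaling. Hence, for all $Z\in\D^{2\times2}$, the matrix $I_2+Z^\tau S^\tau L_AR^\tau$ is invertible and
\begin{align*}
\theta(Z)&=P_AR^\tau(I_2+Z^\tau S^\tau L_AR^\tau)^{-1}Z^\tau S^\tau Q_A\\
&=P_A\bigl(I_m+(RZS)^\tau L_A\bigr)^{-1}(RZS)^\tau Q_A,
\end{align*}
where we used \eqref{push}. The claim follows from Lemma \ref{centre}.

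{\bf Step 2.} Consider the proper subspaces
\[
F=\{x:P_Ax^\tau\in[P_Ax_0^\tau]\},\qquad G=\{y:y^\tau Q_A\in[y_0^\tau Q_A]\}.
\]
For $x\notin F$ and $y\notin G$, the planes $U=[x_0,x]$ and $W=[y_0,y]$ are good at $A$, and $B+UW=A+UW$. By Step 1 and Lemma \ref{centre}, $(\tau,P_B,L_B,Q_B)$ restricts to a chart at $B$ on $(U,W)$.

The block map has the form (i), so it is direct at each of its points by \eqref{fg}. In particular, the row space of $\varphi(B+x_0w)-\varphi(B)$ varies with $w\in W\setminus\{0\}$. Hence $\tr\varphi$ is not direct at $B$. By Lemma \ref{direct}, $\varphi$ is direct at $B$, and the planes $U,W$ are good at $B$.

{\bf Step 3.} Proposition \ref{local} gives a chart $(\tau',P',L',Q')$ at $B$ on $({}^m\D,\D^n)$. On each pair $(U,W)$ from Step 2, it is a rescaling of $(\tau,P_B,L_B,Q_B)$, by Lemma \ref{unique}(b). The factor $c$ is determined by $P'x_0^{\tau'}=P_Bx_0^\tau c$, so it is the same for all these pairs. We may therefore assume $c=1$. Then $\tau'=\tau$ and
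\[
(P'-P_B)x^\tau=0,\qquad y^\tau(L'-L_B)x^\tau=0,\qquad y^\tau(Q'-Q_B)=0
\]
for all $x\notin F$ and $y\notin G$. The complement of a proper subspace generates the whole space as an additive group. Hence $(P',L',Q')=(P_B,L_B,Q_B)$.

Thus $(\tau,P_B,L_B,Q_B)$ is a chart at $B$ on $({}^m\D,\D^n)$. Since $\varphi(B)=\Phi(B)$, Lemma \ref{centre} and \eqref{rankone} show that $B$ is regular.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{converse}]
(a) By Lemma \ref{centre} and \eqref{rankone},
\[
\Phi(X+xy)-\Phi(X)=P_Xx^\tau(1+y^\tau L_Xx^\tau)^{-1}y^\tau Q_X .
\]
This matrix has rank one exactly when \eqref{adm} holds. Non-degeneracy follows from \eqref{fg} and Lemma \ref{direct}, and uniqueness from Lemma \ref{unique}(b).

(b) It suffices to treat $\rho_L$. It sends rank one matrices to rank one matrices. Two adjacent rank one matrices over $\F_2$ share exactly one of their column space and their row space. So do their images, which are therefore adjacent. If $xy\sim C^{-1}$, then $yCx=1$, and $\rho_L(xy)\sim\rho_L(C^{-1})$ by \eqref{eps} and Lemma \ref{down}.

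Inversion preserves the distance between invertible matrices. So it remains to show that $\widetilde C-\widetilde{C'}$ has rank one when $C\sim C'$ in $GL_2(\F_2)$. Over the integers this is a nonzero matrix with entries $0,\pm1$ and even determinant. The determinant can be nonzero only if all four entries are nonzero. In that case $C$ and $C'$ are the two permutation matrices, and the determinant is $0$ all the same.

Hence $\rho_L$ is a graph homomorphism. It is direct at $0$, so it is non-degenerate everywhere by Corollary \ref{spread}.
\end{proof}

\section{Proofs of Theorem \ref{deg} and Corollary \ref{four}}

\begin{proof}[\bf Proof of Theorem \ref{deg}]
Corollary \ref{spread} gives (a)$\Leftrightarrow$(b) and (d)$\Rightarrow$(b).

For (c)$\Rightarrow$(d), suppose that a quadrangle $A_1,A_2,A_3,A_4$ is mapped onto a quadrangle. By \eqref{tree}, the subtrees $T_{A_1}$ and $T_{A_3}$ are disjoint. Each of $T_{A_2}$ and $T_{A_4}$ meets both, and so contains the shortest path between them. Thus $T_{A_2}\cap T_{A_4}\ne\emptyset$ and $d(\varphi(A_2),\varphi(A_4))\le1$, a contradiction.

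It remains to prove (b)$\Rightarrow$(c).

{\bf Step 1.} Let $H$ be the bipartite graph whose vertices are the maximal sets of $\K^{m'\times n'}$, two of them being joined if they have different types and intersect. For $A\sim B$, the two maximal sets containing $\varphi(A)$ and $\varphi(B)$ form an edge $e(A,B)=e(B,A)$ of $H$. If $A,B,C$ are pairwise adjacent, their images lie in one maximal set. This set is a common end of $e(A,B)$, $e(B,C)$ and $e(A,C)$.

Let $H_A$ be the subgraph formed by the edges $e(A,B)$ with $B\sim A$. Every vertex of $H_A$ contains $\varphi(A)$. The neighbours of $A$ form a connected graph, since consecutive terms of $A+xy$, $A+xy'$, $A+x'y'$ are equal or adjacent. Hence $H_A$ is connected.

Choose $\mathcal M,\mathcal N$ as in the definition of degeneracy at $A$. Every edge of $H_A$ has $\mathcal M$ or $\mathcal N$ as an end. Since these have different types, every other vertex of $H_A$ has degree one. Therefore $H_A$ is a tree.

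{\bf Step 2.} All the $H_A$ lie in one component of $H$. Let $T$ be the universal covering tree of this component, with projection $\pi$. Since $H_A$ is a tree, $\pi$ maps each component of $\pi^{-1}(H_A)$ isomorphically onto $H_A$. Call these components the {\em lifts} of $H_A$. Distinct lifts of $H_A$ have no common vertex.

For $A\sim B$ and a lift $\Lambda$ of $H_A$, let $\gamma_{AB}(\Lambda)$ be the lift of $H_B$ which contains the edge of $\Lambda$ over $e(A,B)$. Then $\gamma_{BA}=\gamma_{AB}^{-1}$. If $A,B,C$ are pairwise adjacent, then
\begin{equation}\label{cocycle}
\gamma_{BC}\bigl(\gamma_{AB}(\Lambda)\bigr)=\gamma_{AC}(\Lambda).
\end{equation}
Indeed, both sides are lifts of $H_C$ containing the vertex of $\Lambda$ over the common end found in Step 1.

{\bf Step 3.} We choose a lift $T_A$ of each $H_A$ so that
\begin{equation}\label{compat}
T_A=\gamma_{BA}(T_B)\quad\text{whenever }A\sim B.
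\end{equation}
Choose $T_0$ arbitrarily. Suppose that $T_B$ has been defined for all $B$ of rank less than $r$, and that \eqref{compat} holds among these points. For $A$ of rank $r$, put $T_A=\gamma_{BA}(T_B)$, where $B$ is a neighbour of $A$ of rank $r-1$. By \eqref{cocycle} and the induction hypothesis, two adjacent choices of $B$ give the same result. By Lemma \ref{triang}(a), all choices do.

If $A\sim A'$ both have rank $r$, Lemma \ref{triang}(b) gives a common neighbour $B$ of rank $r-1$. By \eqref{cocycle},
\[
\gamma_{AA'}(T_A)=\gamma_{AA'}\bigl(\gamma_{BA}(T_B)\bigr)=\gamma_{BA'}(T_B)=T_{A'}.
\]
This completes the induction.

By \eqref{compat}, $T_A$ and $T_B$ share an edge whenever $A\sim B$. If $T_A$ and $T_B$ share a vertex $t$, then $\varphi(A)$ and $\varphi(B)$ both lie in the maximal set $\pi(t)$. So \eqref{tree} holds.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{four}]
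The quadrangle $0$, $E_{11}$, $E_{11}+E_{22}$, $E_{22}$ is mapped onto a quadrangle. By Theorem \ref{deg}, $\varphi$ is non-degenerate at every point, and Theorem \ref{main} applies.
\end{proof}

\end{document}
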